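# Optimal sensitivity–bandwidth product of AC magnetic field sensing with continuous-wave magnetic resonance of nitrogen-vacancy centers in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-wave optically detected magnetic resonance of nitrogen-vacancy centers detects AC magnetic fields through the time-averaged photoluminescence, but existing schemes respond only within about a linewidth of a resonance. Here we determine, in a three-level model, how much bandwidth any drive can provide. If the quadratic response is at least $\chi_{\min}$ throughout a band of width $W$, then $W\chi_{\min}\le 1/(2\Gamma)$ for every control waveform, where $\Gamma$ is the optical pumping rate. For wide bands, one microwave tone with a swept amplitude reaches $\pi/(8\Gamma)$, whatever the linewidth. We prove that this value is asymptotically optimal when dephasing dominates pumping. We also find a microwave detuning that merges two dressed-state resonances, which doubles the high-frequency response of the most recent tunable scheme.

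---

The nitrogen-vacancy (NV) center in diamond has a spin-triplet ground state that can be polarized by green light, controlled by microwaves and read out through its photoluminescence at room temperature [1]. These features have made it a widely used magnetometer [2,3].

AC fields are usually measured by pulsed optically detected magnetic resonance (ODMR). Spin locking [4] and quantum frequency mixing [5] extend such measurements to high frequencies, but they rely on timed sequences. Continuous-wave ODMR (CW-ODMR) needs only the time-averaged photoluminescence, and therefore suits slow cameras.

Saijo et al. detected AC fields with CW-ODMR through the transition between the two upper spin sublevels [6]. Yamaguchi et al. found the bandwidth of this double resonance to be about 5 MHz around 9.9 MHz, and related it to the linewidth [7]. Okaniwa et al. obtained a tuning range of 7.45 MHz with a radio-frequency (RF) control field [8]. Most recently, Dokai et al. proposed a strong resonant microwave tone, which produces two resonances that can be tuned to about 100 MHz [9].

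However, at a given setting each of these schemes responds only near its resonances, and the best performance allowed by other drives has not been established. Known broadband limits concern the quantum Fisher information [10–12], and do not give the quadratic response of an averaged photoluminescence signal. In this paper, we optimize that response over all drives. Firstly, we prove a sharp sum rule and a bound on the response–bandwidth product. Secondly, we solve the single-tone problem in closed form, and obtain a doubled tunable response and a flat band of adjustable width. Finally, we prove that the flat-band protocol is asymptotically optimal under strong dephasing. The work is entirely analytical.

We use the setting of Ref. [7], with $\hbar=1$ and

$$H_{\rm NV}=DS_z^2+E(S_x^2-S_y^2).\tag{1}$$

The parameters $D$ and $E>0$ include the shifts from a perpendicular DC field. The eigenstates are $|0\rangle$, $|B\rangle=(|1\rangle+|{-1}\rangle)/\sqrt2$ and $|D\rangle=(|1\rangle-|{-1}\rangle)/\sqrt2$. In this basis $S_x=|0\rangle\langle B|+\mathrm{h.c.}$ and $S_z=|B\rangle\langle D|+\mathrm{h.c.}$ We write $\Pi=|0\rangle\langle0|$ and $Q=1-\Pi=S_z^2$.

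The target field enters as $\beta(t)=b\cos(\omega t+\varphi)$, where $b=\gamma_eB_{\rm AC}$ and the phase $\varphi$ is uniformly random. The master equation is

$$\dot\rho=-i[H(t)+\beta(t)S_z,\rho]+\Gamma\mathcal R\rho+\mathcal D\rho,\qquad \mathcal R\rho=\Pi\,\mathrm{tr}(Q\rho)-\tfrac12\{Q,\rho\}.\tag{2}$$

Here $H(t)$ contains $H_{\rm NV}$ and all controls. It may be any piecewise continuous periodic Hermitian matrix, of any strength and any period. The term $\Gamma\mathcal R$ pumps $|B\rangle$ and $|D\rangle$ into $|0\rangle$. The noise $\mathcal D$ is any Lindblad generator with $\mathcal D(1)=0$, which includes dephasing and depolarization.

For specific protocols we take

$$\mathcal D\rho=-\kappa\rho_{\rm off},\tag{3}$$

where $\rho_{\rm off}$ is the off-diagonal part in the basis $|0\rangle,|B\rangle,|D\rangle$. The $0B$ and $0D$ coherences then decay at the rate $\Gamma_b=\kappa+\Gamma/2$, and the $BD$ coherence at $\Gamma_c=\kappa+\Gamma$. We put $\bar\Gamma=(\Gamma_b+\Gamma_c)/2$. The model of Ref. [9] is the case $\kappa=0$.

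The detector measures $P=\overline{\rho_{00}}$, where the overline averages over time and $\varphi$. For weak fields,

$$P(b)=P(0)-\chi(\omega)b^2+O(b^4).\tag{4}$$

This is the quadratic signal found in Refs. [6–9]. We take the noise $\delta S$ of $P$ to be independent of the drive, as holds for photon shot noise at small contrast. The sensitivity defined in Ref. [7] is then $\delta S/(2\gamma_e^2|\chi|B_{\rm AC})$, and the smallest detectable amplitude is $\gamma_e^{-1}\sqrt{\delta S/|\chi|}$. For a band $[\omega_1,\omega_2]$ of width $W$, we denote by $\chi_{\min}$ the minimum of $|\chi|$ on the band.

We now derive $\chi$ for an arbitrary drive, using the norm $\|A\|^2=\mathrm{tr}A^\dagger A$. The jump operators $L_j$ of $\mathcal D$ satisfy $\sum_jL_jL_j^\dagger=\sum_jL_j^\dagger L_j$. For Hermitian $A$ this gives $\mathrm{tr}(A\mathcal DA)=-\frac12\sum_j\|[L_j,A]\|^2\le0$. If $A$ is also traceless, then $\mathrm{tr}(A\mathcal RA)=-A_{00}^2-\mathrm{tr}(QA^2)\le-\|A\|^2/2$.

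The signal-free propagator $G(t,t-\tau)$ therefore contracts traceless matrices by at least $e^{-\Gamma\tau/2}$. It follows that there is a unique periodic state, which we call $\rho(t)$ from here on.

We also need a backward-evolving state, analogous to the effect matrix of Ref. [13]. Let $\sigma(t)$ be the periodic density matrix that satisfies

$$-\dot\sigma=i[H,\sigma]+\Gamma\mathcal R\sigma+\mathcal D^\dagger\sigma .\tag{5}$$

In reversed time this has the form of Eq. (2) with $b=0$, so every estimate below for $\rho$ also holds for $\sigma$. Define

$$X=-i[S_z,\rho],\qquad Y=-i[S_z,\sigma].$$

Let $\rho_b$ be the state with the signal on, and let $A=\rho_b-\rho$. Since $A$ is traceless, $\mathrm{tr}(\sigma\mathcal RA)-\mathrm{tr}(A\mathcal R\sigma)=-A_{00}$. Hence

$$\frac{d}{dt}\mathrm{tr}(\sigma A)=-\Gamma A_{00}-\beta\,\mathrm{tr}(Y\rho_b).$$

Averaging gives $\Gamma[P(b)-P(0)]=-\overline{\beta\,\mathrm{tr}(Y\rho_b)}$. To first order, $A=A_1=\int_0^\infty G(t,t-\tau)X(t-\tau)\beta(t-\tau)\,d\tau$. The phase average of $\beta(t)\beta(t-\tau)$ is $\frac12b^2\cos\omega\tau$, so

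$$\chi(\omega)=\frac1{2\Gamma}\int_0^\infty C(\tau)\cos\omega\tau\,d\tau,\qquad C(\tau)=\overline{\mathrm{tr}\,[Y(t)\,G(t,t-\tau)X(t-\tau)]}.\tag{6}$$

The size of $X$ and $Y$ is limited by the purity that the laser can supply. With $x=\rho_{00}$,

$$\frac12\frac{d}{dt}\mathrm{tr}\rho^2=\Gamma\left[x(1-x)-\mathrm{tr}(Q\rho^2)\right]+\mathrm{tr}(\rho\mathcal D\rho).\tag{7}$$

The drive does not appear in this equation, and the left side averages to zero. Thus $\overline{\mathrm{tr}(Q\rho^2)}\le\overline{x(1-x)}\le1/4$. Moreover, $\|X\|^2=2\,\mathrm{tr}(Q\rho^2)-2\|\rho^{1/2}S_z\rho^{1/2}\|^2$. We conclude that

$$\overline{\|X\|^2}\le\tfrac12,\qquad \overline{\|Y\|^2}\le\tfrac12.\tag{8}$$

We turn to the results. Firstly, for every drive, every noise $\mathcal D$ and every band,

$$\left|\int_0^\infty\chi(\omega)\,d\omega\right|\le\frac{\pi}{8\Gamma},\tag{9}$$

$$W\chi_{\min}\le\frac1{2\Gamma}.\tag{10}$$

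Fourier inversion of Eq. (6) gives $\int_0^\infty\chi\,d\omega=\pi C(0)/(4\Gamma)$. Equation (8) gives $|C(0)|\le1/2$, which proves Eq. (9).

Equation (10) needs a separate argument, because a large response inside the band could be canceled by one of opposite sign outside it. We use analyticity, in the spirit of the Bode–Fano limit [14]. Following Howland [15], consider the Hilbert space of periodic traceless matrix functions with inner product $\overline{\mathrm{tr}A^\dagger A'}$. The maps

$$A(t)\mapsto e^{\Gamma\tau/2}G(t,t-\tau)A(t-\tau)$$

form a strongly continuous contraction semigroup on this space. Sz.-Nagy's theorem states that every such semigroup is the compression of a strongly continuous unitary group on a larger Hilbert space [16]. By the spectral theorem and Eq. (8), there is then a complex measure $\mu$, of total variation at most $1/2$, such that

$$C(\tau)=\int e^{-z\tau}d\mu(\lambda),\qquad \chi(\omega)=\frac1{2\Gamma}\int\frac{z}{z^2+\omega^2}\,d\mu(\lambda),\tag{11}$$

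where $z=\Gamma/2+i\lambda$.

Now define

$$K(z)=\sqrt{u^2+1}-u=e^{-\operatorname{arsinh}u},\qquad u=\frac{z^2+\omega_1\omega_2}{Wz}.$$

For $\mathrm{Re}\,z>0$ we have $\mathrm{Re}\,u>0$, so $K$ is analytic there and $|K|<1$. On the imaginary axis, $\mathrm{Re}\,K(i\omega)$ equals $\sqrt{1-|u|^2}$ when $|\omega|$ lies in the band, and vanishes otherwise. Since $K(\infty)=0$, the Schwarz integral formula gives

$$K(z)=\int_{\omega_1}^{\omega_2}w(\omega)\frac{z}{z^2+\omega^2}\,d\omega,\qquad w(\omega)=\frac2\pi\,\mathrm{Re}\,K(i\omega)\ge0.\tag{12}$$

At large $z$ we have $K\simeq W/(2z)$, so $\int w\,d\omega=W/2$. If $\chi_{\min}>0$, the continuous function $\chi$ has one sign on the band. Therefore

$$\frac W2\chi_{\min}\le\left|\int w\chi\,d\omega\right|=\frac1{2\Gamma}\left|\int K\,d\mu\right|\le\frac1{4\Gamma},$$

which is Eq. (10). Both proofs bound linear functionals of $\chi$, so both bounds survive averaging over an inhomogeneous ensemble.

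Secondly, we calculate the response to one $x$-polarized microwave tone under the noise (3). Let $\Omega$ be its Rabi frequency and $\delta=D+E-\omega_{\rm mw}$ its detuning. With the rotating wave approximation for the microwave only,

$$H=\delta|B\rangle\langle B|+(\delta-2E)|D\rangle\langle D|+\tfrac12\Omega S_x.\tag{13}$$

The state $|D\rangle$ is empty in the absence of the signal. With $p=\rho_{BB}$, the Bloch equations are

$$\dot p=\Omega\,\mathrm{Im}\rho_{0B}-\Gamma p,\qquad \dot\rho_{0B}=\tfrac i2\Omega(1-2p)-(\Gamma_b-i\delta)\rho_{0B}.$$

Their stationary solution is

$$p=\frac{\Omega^2\Gamma_b}{2[\Omega^2\Gamma_b+\Gamma(\Gamma_b^2+\delta^2)]},\qquad \rho_{0B}=p\zeta,\qquad \zeta=\frac{i\Gamma}{\Omega}\Big(1+\frac{i\delta}{\Gamma_b}\Big).$$

Because $H$ is real, $\sigma=\rho^*$. Thus $X=i|v\rangle\langle D|+\mathrm{h.c.}$, where $v=p(\zeta,1)^T$ in the basis $|0\rangle,|B\rangle$, and $Y$ has the same form with $v^*$. Under $G$, the column $(A_{0D},A_{BD})^T$ is multiplied by $e^{-M\tau}$, where

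$$M=\begin{pmatrix}\Gamma_b+i(2E-\delta)&i\Omega/2\\ i\Omega/2&\Gamma_c+2iE\end{pmatrix}.$$

Hence $C(\tau)=2\,\mathrm{Re}\,v^Te^{-M\tau}v$. Writing $n_j=z+M_{jj}$, we obtain

$$\chi(\omega)=\frac{p^2}{2\Gamma}\sum_{z=\pm i\omega}\mathrm{Re}\,\frac{n_1-i\Omega\zeta+\zeta^2n_2}{n_1n_2+\Omega^2/4}.\tag{14}$$

This holds at any degree of saturation. For $\kappa=0$ and weak driving, its $z=-i\omega$ term reproduces the order-$b^2$ term of the oscillator formula in Ref. [7], with decay rates $\Gamma/2$. For strong driving, $C(0)=2p^2\,\mathrm{Re}(1+\zeta^2)\to1/2$, so the sum rule (9) is sharp.

Let $\epsilon=2E-\delta/2$. As $\Omega\to\infty$ with the other parameters fixed, the fraction in Eq. (14) has poles at $z=-\bar\Gamma-i\epsilon\pm i\Omega/2+O(1/\Omega)$. Both residues are $1/2+O(1/\Omega)$. Uniformly in $\omega$, we therefore have

$$\chi(\omega)=\frac1{16\Gamma}\sum_{j,l=\pm1}\mathrm{Re}\,\frac{1+O(1/\Omega)}{\bar\Gamma+i(\omega+j\Omega/2+l\epsilon)}.\tag{15}$$

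For $\delta=0$ these are the resonances at $|2E\pm\Omega/2|$ found by Dokai et al. [9], who drive the equivalent $0$–$D$ transition. When $4E\gg\bar\Gamma$, each has height $1/(16\Gamma\bar\Gamma)$ and carries half of the allowed area.

We instead choose

$$\delta=4E,\qquad\text{that is,}\qquad\omega_{\rm mw}=D-3E .$$

This places $|D\rangle$ midway between the two dressed states, so that $\epsilon=0$. The two resonances merge into one line of height $1/(8\Gamma\bar\Gamma)$ that carries the whole area. Within the model of Ref. [9], this change of frequency alone doubles the high-frequency response. It lowers the detectable field by $\sqrt2$, or the measurement time by a factor of four.

To cover a band in a single exposure, we sweep $\Omega/2$ linearly up and down over $[\omega_1-m,\omega_2+m]$, where $m$ is a margin. Since $G$ loses memory within a time of order $1/\Gamma$, Eq. (6) tends to the sweep average of Eq. (14) as the sweep period grows.

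Take $m=\sqrt{\bar\Gamma W}$ and let $W\to\infty$ with $\omega_1/W>0$ fixed. For $\omega$ in the band, each of the two resonant Lorentzians in Eq. (15) integrates to $\pi-O(\bar\Gamma/m)$. The other two are nonnegative. The $O(1/\Omega)$ corrections integrate to $O(W^{-1}\ln W)$. Thus

$$\chi_{\min}\ge\frac{\pi}{8\Gamma W}\,[1-o(1)].\tag{16}$$

This level does not depend on the linewidth. Static spreads of $D$ and $E$ only displace the lines, and are absorbed by the margin. For a fixed tone, Eq. (15) gives only $\chi_{\min}=O(W^{-2})$, so the sweep improves the scaling of the detectable field from $W$ to $\sqrt W$. By Eq. (10), no drive can lower that field by more than a further factor $2/\sqrt\pi<1.13$.

Explicit values at finite bandwidth follow when $\Gamma/\kappa\to0$. Then $p\to1/2$ and $\zeta\to0$ for every $\Omega>0$. With $\nu=\frac12\sqrt{\Omega^2+\delta^2}$ and $\ell(y)=\kappa/(\kappa^2+y^2)$, Eq. (14) becomes

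$$\Gamma\chi(\omega)=\frac1{16}\sum_{j=\pm1}\Big(1+\frac{j\delta}{2\nu}\Big)\big[\ell(\omega-\epsilon-j\nu)+\ell(\omega+\epsilon+j\nu)\big].\tag{17}$$

At $\delta=4E$ this equals $[\ell(\omega-\nu)+\ell(\omega+\nu)]/8$. The peak response $1/(8\Gamma\kappa)$ of the saturated double resonance is therefore available at every frequency above $2E$. Sweeping $\nu$ uniformly over $[\omega_1-m,\omega_2+m]$, with $\omega_1-m>2E$, gives

$$\Gamma\chi_{\min}\ge\frac{\arctan(m/\kappa)+\arctan[(W+m)/\kappa]}{8(W+2m)}.\tag{18}$$

A band starting at DC is covered by setting $\delta=0$ and sweeping $\Omega/2$ over $[0,\omega_2+2E+m]$. Equation (17) then gives $\Gamma\chi_{\min}\ge\arctan(m/\kappa)/[4(\omega_2+2E+m)]$.

As an example, take $2E/2\pi=9.9$ MHz and $\kappa/2\pi=2$ MHz, following Ref. [7]. For the band 20–90 MHz with $m/2\pi=6$ MHz, the Rabi frequency stays below 200 MHz, and Eq. (18) gives $\Gamma W\chi_{\min}\ge0.298$. A fixed resonant tone centered on this band gives $0.019$. The sweep thus lowers the worst-case detectable field about fourfold, to within a factor 1.3 of the limit (10).

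Finally, we close the gap between $\pi/8$ and $1/2$ under strong dephasing. We show that for the noise (3), every drive and every $0<m<W/2$,

$$\Gamma(W-2m)\chi_{\min}\le\frac\pi8+\sqrt{\frac{\Gamma}{\Gamma_b}}\Big(3+2\ln\frac Wm\Big)+\frac{12\Gamma_c}{m}.\tag{19}$$

The idea is that dephasing makes $\rho$ and $\sigma$ nearly commute, which suppresses dispersive line shapes.

With $d=\rho_{BB}-\rho_{DD}$, the average of Eq. (7) reads

$$\overline{2\Gamma_b(|\rho_{0B}|^2+|\rho_{0D}|^2)+2\Gamma_c|\rho_{BD}|^2+\Gamma d^2/2}=\frac\Gamma2\,\overline{(1-x)(3x-1)}\le\frac\Gamma6.\tag{20}$$

Hence $\overline{\|\rho_{\rm off}\|^2}\le\Gamma/(6\Gamma_b)$, and likewise for $\sigma$. Commutation with a density matrix does not increase the norm, so $\|[\rho,\sigma]\|\le\|\rho_{\rm off}\|+\|\sigma_{\rm off}\|$. This gives $\overline{\|[\rho,\sigma]\|}\le2\sqrt{\Gamma/(6\Gamma_b)}$.

On traceless matrices, $\mathcal N=-(\Gamma\mathcal R+\mathcal D)$ is self-adjoint with eigenvalues $\Gamma$, $\Gamma_b$ and $\Gamma_c$, so its norm is $\Gamma_c$. We move to the interaction picture of $H(t)$. There $G$ differs from the identity by at most $\Gamma_c\tau$ in norm. The dissipator annihilates $\Pi$ and $\|\rho-\Pi\|\le\sqrt2$, so $\rho$ and $\sigma$ change at a rate of at most $\sqrt2\,\Gamma_c$.

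In this picture define $C_0(\tau)=\overline{\mathrm{tr}[Y(t)X(t-\tau)]}$ for all real $\tau$. For $\tau\ge0$ we have $|C-C_0|\le\Gamma_c\tau/2$ and

$$C_0(\tau)-C_0(-\tau)=\overline{\mathrm{tr}[Y(t)X(t-\tau)]-\mathrm{tr}[Y(t-\tau)X(t)]}.$$

Replacing $\rho(t-\tau)$ and $\sigma(t-\tau)$ by their values at $t$ changes the right side by at most $4\Gamma_c\tau$. With $S=S_z(t)$ and $S'=S_z(t-\tau)$, the Jacobi identity reduces what remains to

$$\mathrm{tr}([S',\sigma][S,\rho])-\mathrm{tr}([S,\sigma][S',\rho])=\mathrm{tr}([S,S'][\rho,\sigma]).$$

Since $\|[S,S']\|\le2\sqrt2$, we obtain

$$C(\tau)=\tfrac12[C_0(\tau)+C_0(-\tau)]+r(\tau),\qquad |r(\tau)|\le2\sqrt{\Gamma/\Gamma_b}+3\Gamma_c\tau.\tag{21}$$

The function $C_0$ is a matrix element of a unitary group on the Hilbert space used above. Its even part is therefore $\int\cos\lambda\tau\,d\mu_0(\lambda)$, where $\mu_0$ has total variation at most $1/2$.

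Now let $w$ be the indicator of $[\omega_1+m,\omega_2-m]$ convolved with a unit-area triangle supported on $[-m,m]$. Then $0\le w\le1$, $w$ vanishes outside the band, and $\int w\,d\omega=W-2m$. Its cosine transform $k(\tau)=\int w\cos\omega\tau\,d\omega$ obeys

$$|k(\tau)|\le\min(W,2/\tau)\,\min\!\big(1,4/(m\tau)^2\big).$$

It follows that $\int_0^\infty|k|\,d\tau\le3+2\ln(W/m)$ and $\int_0^\infty\tau|k|\,d\tau\le8/m$.

We insert Eq. (21) into $\int w\chi\,d\omega=(2\Gamma)^{-1}\int_0^\infty kC\,d\tau$. The even part contributes at most $\pi/(8\Gamma)$, because $\int_0^\infty k\cos\lambda\tau\,d\tau=\frac\pi2w(|\lambda|)$. The remainder $r$ gives the other two terms of Eq. (19), which completes its proof.

Let $F$ be the supremum of $\Gamma W\chi_{\min}$ over all drives. Choosing $m=W\sqrt{\Gamma/\Gamma_b}$ in Eq. (19) and using Eq. (16), we find for $\kappa\gg\Gamma$ and fixed $\omega_1/W>0$ that

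$$\frac\pi8\le\liminf_{W\to\infty}F\le\limsup_{W\to\infty}F\le\frac\pi8+O\!\left(\sqrt{\frac\Gamma\kappa}\,\ln\frac\kappa\Gamma\right).\tag{22}$$

The swept tone is thus asymptotically optimal, including the constant.

Equation (20) also limits sensors that are retuned between exposures, as in Refs. [7–9]. From the matrix elements of $X$,

$$\mathrm{tr}(X\mathcal N^{-1}X)=\frac{8(\mathrm{Im}\rho_{BD})^2}{\Gamma}+\frac{2d^2}{\Gamma_c}+\frac{2(|\rho_{0B}|^2+|\rho_{0D}|^2)}{\Gamma_b}.$$

Since $4\Gamma_b^2\ge\Gamma\Gamma_c$, its average is at most $4/(\Gamma\Gamma_c)$ times the left side of Eq. (20). It is therefore at most $2/(3\Gamma_c)$, and the same holds for $Y$. This has two consequences:

$$|\chi(\omega)|\le\frac1{3\Gamma\Gamma_c},\qquad \int_0^\infty\chi^2\,d\omega\le\frac{\pi}{48\Gamma^2\Gamma_c}.\tag{23}$$

For the first, averaging $d\|A_1\|^2/dt$ gives $\overline{\mathrm{tr}(A_1\mathcal NA_1)}=\overline{\beta\,\mathrm{tr}(XA_1)}$. The Cauchy–Schwarz inequality bounds this by $b^2/(3\Gamma_c)$. Applying it again to $\Gamma\chi b^2=\overline{\beta\,\mathrm{tr}(YA_1)}$ gives the claim.

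For the second, $Z=G(t+\tau,t)X(t)$ satisfies $\int_0^\infty\mathrm{tr}(Z\mathcal NZ)\,d\tau=\|X(t)\|^2/2$. The Cauchy–Schwarz inequality then gives $\int_0^\infty C^2d\tau\le1/(6\Gamma_c)$, and the claim follows from Plancherel's theorem.

The first bound limits detection at a known frequency. The second limits any preset scan with exposure times $t_j$, since the squared signal-to-noise ratio is proportional to $b^4\sum_jt_j\chi_j^2$ and its minimum over a band cannot exceed its mean. Under strong driving the merged line attains $1/(8\Gamma\bar\Gamma)$ and $\pi/(128\Gamma^2\bar\Gamma)$, respectively. Both values are within a factor $8/3$ of the bounds, and both are twice those of the resonant tone when $4E\gg\bar\Gamma$.

In conclusion, we have determined the sensitivity–bandwidth trade-off of phase-insensitive AC field sensing with CW-ODMR. No drive exceeds $W\chi_{\min}=1/(2\Gamma)$. One swept microwave tone reaches $\pi/(8\Gamma)$ for wide bands, and this is the asymptotic optimum when dephasing dominates pumping. Setting the tone to $D-3E$ doubles the high-frequency response of resonant microwave dressing.

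These results assume a three-level model, constant illumination and weak signals. The protocols also assume $x$-polarized microwaves with $\Omega\ll D$. Polarization errors and relaxation into $|D\rangle$ can reduce their response, although Eqs. (9) and (10) still hold. The exact flat-band constant for $\kappa\lesssim\Gamma$ and the best constants in Eq. (23) remain open.

---

[1] M. W. Doherty et al., Phys. Rep. **528**, 1 (2013).

[2] J. M. Taylor et al., Nat. Phys. **4**, 810 (2008).

[3] J. F. Barry et al., Rev. Mod. Phys. **92**, 015004 (2020).

[4] M. Loretz, T. Rosskopf, and C. L. Degen, Phys. Rev. Lett. **110**, 017602 (2013).

[5] G. Wang et al., Phys. Rev. X **12**, 021061 (2022).

[6] S. Saijo et al., Appl. Phys. Lett. **113**, 082405 (2018).

[7] T. Yamaguchi et al., arXiv:1905.13671 (2019).

[8] R. Okaniwa et al., arXiv:2305.12141 (2023).

[9] R. Dokai, R. Okaniwa, M. Ishizaki, J. Ishi-Hayase, and Y. Matsuzaki, arXiv:2606.05928 (2026).

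[10] A. M. Polloreno et al., arXiv:2203.05520 (2022).

[11] K. Wan and R. Lasenby, arXiv:2108.11390 (2021).

[12] A. M. Polloreno and G. Smith, arXiv:2601.19816 (2026).

[13] S. Gammelmark, B. Julsgaard, and K. Mølmer, Phys. Rev. Lett. **111**, 160401 (2013).

[14] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[15] J. S. Howland, Math. Ann. **207**, 315 (1974).

[16] B. Sz.-Nagy, C. Foias, H. Bercovici, and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed. (Springer, 2010), Sec. I.8.
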